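# A short proof that rigid expansions exhaust the curve graph of a non-orientable surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hernández Hernández and Hidber proved that, on a closed non-orientable surface of genus $g\ge 6$, the rigid expansions of Irmak's finite rigid set exhaust the curve graph. They deduced that an endomorphism of the curve graph that is locally injective on this set is induced by a homeomorphism. We give a short proof of these results, which also covers $g=5$. Its main tool is a rank count in mod 2 homology.

## 1. Introduction

Let $N$ be the closed connected non-orientable surface of genus $g$. A *curve* is the isotopy class of a simple closed curve that bounds neither a disc nor a Möbius band. Two curves are *disjoint* if they have disjoint representatives. The curve graph $\mathcal C(N)$ has the curves as vertices, and distinct disjoint curves are adjacent. Distinct non-adjacent curves *cross*. A *graph morphism* sends adjacent vertices to adjacent vertices.

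Write $x=\langle B\rangle$ if $x$ is the only curve adjacent to every member of $B$. The *rigid expansions* of a set $A$ of curves are
$$A^0=A,\qquad A^{n+1}=A^n\cup\{x: x=\langle B\rangle\text{ for some }B\subset A^n\},\qquad A^\omega=\bigcup_n A^n .$$

**Known results.** For orientable surfaces, Aramayona and Leininger [AL] exhausted the curve graph by finite rigid sets. Hernández Hernández [H1] exhausted it, in genus at least 3, by the rigid expansions of one finite set, and applied this to graph morphisms [H2].

For non-orientable surfaces, Ilbira and Korkmaz [IK] found a finite rigid set. Irmak [I] enlarged it to a finite rigid set $\mathfrak X$, recalled in §5. Hernández Hernández and Hidber [HH] proved the following theorem for $g\ge6$, with $2g+1$ curves in part (a). Parts (a), (b), (c) correspond to their Theorem B, Corollary C and Theorem A. To my knowledge theirs is the only previous proof.

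**Theorem.** *Let $g\ge5$.*

*(a) There is a set $S$ of $g+2$ curves with $S^\omega=\mathcal C(N)$.*

*(b) $\mathfrak X^\omega=\mathcal C(N)$.*

*(c) Every graph morphism $\mathcal C(N)\to\mathcal C(N)$ whose restriction to $\mathfrak X$ is locally injective is induced by a homeomorphism of $N$.*

**What is new.** The main contribution is the proof. The case $g=5$ and the smaller set $S$ are by-products.

As in [H1, HH], we show that $S^\omega$ is invariant under generators of the mapping class group $\mathrm{Mod}(N)$. The proof in [HH] uses more than a dozen families of auxiliary curves, more than two dozen figures, and separate arguments for $g=6,7,8$. Two observations replace these computations.

1. A curve disjoint from a connected system of mod 2 rank $g-1$ is determined by that system (Lemma 1). So uniqueness is checked by linear algebra, without finding the complementary regions.
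2. Many choices of $S$ have the same $S^\omega$. For each generator there is a choice in which only two curves move (Proposition 4).

No result of [HH] is used, although the curve $\mu$ in §5 is borrowed from there. Beyond elementary surface topology, we quote two results that [HH] also quotes: a standard generating set of $\mathrm{Mod}(N)$ and, for part (c) only, the rigidity of $\mathfrak X$.

## 2. Tools

Throughout, $g\ge5$ and homology has coefficients in $\mathbb Z/2$. We write $t_a$ for a Dehn twist about a two-sided curve $a$. We use three standard facts.

**(F1)** Transverse representatives of distinct curves intersect minimally if they bound no bigon [E, HS]. Hence, if representatives of a finite set $A$ pairwise bound no bigons, a curve adjacent to all of $A$ can be isotoped off their union, by pushing it across innermost bigons.

**(F2)** If two-sided curves $a,b$ meet once, then $\{t_a^{\pm1}(b)\}=\{t_b^{\pm1}(a)\}$ consists of the two smoothings of $a\cup b$ at the crossing.

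**(F3)** Apart from its boundary, a one-holed Klein bottle contains exactly one two-sided curve $\gamma$. Its one-sided curves form a single orbit under the powers of $t_\gamma$. See [Sch] or [I, §2].

### Closed sets

Call a set $Z$ of curves *closed* if $x\in Z$ whenever $x=\langle B\rangle$ for a finite $B\subset Z$. If $A$ is finite, then so is each $A^n$, and $A^\omega$ is the smallest closed set containing $A$. For $f\in\mathrm{Mod}(N)$ we have $f(A^\omega)=f(A)^\omega$. Therefore, for finite $A$,
$$f(A)\cup f^{-1}(A)\subset A^\omega\quad\Longrightarrow\quad f(A^\omega)=A^\omega. \tag{1}$$

### The rank criterion

The *rank* of a set of curves is the dimension of its span in $H_1(N)\cong(\mathbb Z/2)^g$. A finite set of at least two curves is *connected* if joining its crossing pairs by edges gives a connected graph.

**Lemma 1.** *Let the curve $x$ be disjoint from every member of $A$. Suppose that $A$ is connected and has rank $g-1$, or that $A$ is a union of two connected sets and has rank $g$. Then $x=\langle A\rangle$.*

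*Proof.* Each member of $A$ crosses another, so $x\notin A$. Thus $x$ is adjacent to all of $A$.

Give $N$ a hyperbolic metric, and let $\Gamma$ be the union of the geodesics representing $A$. If $A$ has rank $r$ and $\Gamma$ has $k$ components, the exact sequence
$$H_1(\Gamma)\to H_1(N)\to H_1(N,\Gamma)\to\widetilde H_0(\Gamma)$$
gives $\dim H_1(N,\Gamma)\le(g-r)+(k-1)\le1$.

By duality, $H_1(N,\Gamma)\cong H^1(N\setminus\Gamma)$. So all components of $N\setminus\Gamma$ are discs, except for at most one annulus or Möbius band. Hence $N\setminus\Gamma$ contains at most one curve. The geodesic of any curve adjacent to all of $A$ lies in $N\setminus\Gamma$. ∎

## 3. The model

Mark equally spaced points $p_1,\dots,p_g$ on the equator of $S^2$, with indices modulo $g$. We obtain $N$ by blowing them up: each $p_i$ is replaced by the circle $\alpha_i$ of tangent lines at $p_i$. This is the usual sphere with $g$ crosscaps, and $\alpha_i$ is the core of the $i$th crosscap. Diffeomorphisms and isotopies of $S^2$ that preserve the marked set lift to $N$.

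A $C^1$ Jordan curve in $S^2$ has a *lift* to $N$. This is a simple closed curve that meets $\alpha_i$ once if the Jordan curve passes through $p_i$, and misses $\alpha_i$ otherwise.

The classes $[\alpha_i]$ form an orthonormal basis of $H_1(N)$, so we identify homology classes with sets of indices. The class of a lift is then the set of marked points that the Jordan curve visits. Curves with distinct classes $I,J$ cross whenever $|I\cap J|$ is odd. In particular:

**(T)** If the classes of a set of curves are the edges of a tree with vertex set $J$, where $|J|\ge3$, then the set is connected and has rank $|J|-1$. Adding one $\alpha_j$ with $j\in J$ gives a connected set of rank $|J|$.

Let $e$ be an arc that joins two marked points and contains no others. The preimage $K(e)\subset N$ of a regular neighbourhood of $e$ is a one-holed Klein bottle. Let $\gamma(e)$ be its two-sided curve, as in (F3). It is the lift of the boundary of any disc that has $e$ as a chord and contains no other marked point. This disc may be taken as thin as we like.

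Curves that pass through a marked point in different directions are separated there by the blow-up. This gives the following rules, which we use to check disjointness.

**(D)** If two Jordan curves meet only at marked points, and transversally, their lifts are disjoint. The curve $\gamma(e)$ is disjoint from the lift of any Jordan curve that contains $e$ or avoids $e$. It is disjoint from $\gamma(e')$ if $e\cap e'=\emptyset$.

### The curves

For points $a,b$ of the equator, let $c(a,b)$ be the circle through them orthogonal to the equator. Let $e^+_{ij}$ and $e^-_{ij}$ be the northern and southern halves of $c(p_i,p_j)$. Let $e_i$ be the equatorial arc from $p_i$ to $p_{i+1}$; it is isotopic to $e^\pm_{i,i+1}$. A *diagonal* is a pair $ij$ of distinct non-consecutive indices. Two diagonals are *linked* if their four indices are distinct and alternate around the equator. Define:

- $\eta$, the lift of the equator, with class $\{1,\dots,g\}$;
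- $\theta_{ij}$, the lift of $c(p_i,p_j)$, with class $\{i,j\}$;
- $\gamma_i=\gamma(e_i)=\theta_{i,i+1}$, with class $\{i,i+1\}$;
- $\gamma^\pm_{ij}=\gamma(e^\pm_{ij})$ for each diagonal $ij$, with class $\{i,j\}$;
- $\beta$, the lift of $e^-_{12}\cup e^+_{23}\cup e^-_{34}\cup e^+_{14}$, with class $\{1,2,3,4\}$.

Thus $\beta$ is the standard curve through the first four crosscaps. Put $t_i=t_{\gamma_i}$. Let $u_i$ be the crosscap transposition, that is, the lift of the half twist about $e_i$.

**Generators** ([PS, Theorems 3.1 and 3.6]; compare [Sz, Theorem 3]). *The group $\mathrm{Mod}(N)$ is generated by $t_1,\dots,t_{g-1}$, $u_1,\dots,u_{g-1}$ and $t_\beta$.*

We need one crossing that parity does not detect.

**Lemma 2.** *If $ij$ and $kl$ are linked, then $\theta_{ij}$ crosses $\gamma^\pm_{kl}$. Moreover $\theta_{ij}\ne\gamma^+_{ij}$ for every diagonal $ij$.*

*Proof.* A thin representative of $\gamma^\pm_{kl}$ meets $\theta_{ij}$ in two points. These cut it into an arc that crosses $\alpha_k$ once and an arc that crosses $\alpha_l$ once. Since $\theta_{ij}$ misses $\alpha_k$ and $\alpha_l$, the boundary of a bigon would cross one of them exactly once. This is impossible, so (F1) gives the first claim.

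The second claim follows because $\gamma^+_{ij}$ is disjoint from $\gamma^-_{kl}$. ∎

## 4. Proof of part (a)

**Lemma 3.** *Let $Z$ be a closed set containing $\gamma_1,\dots,\gamma_g$ and at least one $\alpha_j$.*

*(i) $Z$ contains $\eta$, all $\alpha_i$ and all $\theta_{ij}$.*

*(ii) If $Z$ contains one of the curves $\gamma^\pm_{ij}$, then it contains all of them, and also $\beta$.*

*Proof.* (i) Lemma 1 gives, in turn,
$$\eta=\langle\gamma_1,\dots,\gamma_{g-1}\rangle,\qquad \alpha_i=\big\langle\{\alpha_j\}\cup\{\gamma_m:m\ne i-1,i\}\big\rangle\quad(i\ne j),$$
and, for any two distinct indices $i,j$,
$$\theta_{ij}=\big\langle\{\eta\}\cup\{\alpha_m:m\ne i,j\}\big\rangle. \tag{2}$$
The first two sets are connected of rank $g-1$ by (T). The third has rank $g-1$, and it is connected because $\eta$ crosses each $\alpha_m$.

(ii) Let $ij$ and $kl$ be linked. We claim that
$$\gamma^\pm_{ij}=\big\langle\{\gamma_m: p_i,p_j\notin e_m\}\cup\{\gamma^\mp_{kl},\ \alpha_k,\ \theta_{ij}\}\big\rangle. \tag{3}$$
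By (D), $\gamma^\pm_{ij}$ is disjoint from the listed curves. The classes of these $\gamma_m$ and of $\gamma^\mp_{kl}$ are the edges of a tree on the indices other than $i,j$: two paths joined by the edge $kl$. With $\alpha_k$ they form a connected set of rank $g-2$. Adding $\theta_{ij}$ raises the rank to $g-1$, and the set stays connected by Lemma 2. So Lemma 1 proves (3).

By (3), membership in $Z$ passes from a diagonal to any linked diagonal, with the sign reversed. The graph of linked diagonals is connected, because every diagonal $ij$ is linked with $\{i-1,i+1\}$, which is linked with $\{i,i+2\}$. It also contains the odd cycle $13,\,24,\,35,\,14,\,25$. Hence $Z$ contains all $\gamma^\pm_{ij}$.

Finally, Lemma 1 gives
$$\beta=\langle\gamma_1,\gamma_2,\gamma_3,\ \gamma^+_{14},\ \eta,\ \alpha_5,\dots,\alpha_g\rangle .$$
Indeed, disjointness follows from (D), and the rank is $3+(g-4)$. The first four curves form a connected set, and so do the rest. These two sets are joined because $\gamma^+_{14}$ crosses $\eta$. Otherwise (2) would give $\gamma^+_{14}=\theta_{14}$, contrary to Lemma 2. ∎

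For an index $j$ and any one curve $\sigma$ among the $\gamma^\pm_{kl}$, put
$$S(j,\sigma)=\{\gamma_1,\dots,\gamma_g,\ \alpha_j,\ \sigma\}.$$
By Lemma 3, the set $Z=S(j,\sigma)^\omega$ does not depend on $j$ or $\sigma$. So in applying (1) we may choose $j$ and $\sigma$ to suit the generator.

**Proposition 4.** *$Z$ is invariant under $\mathrm{Mod}(N)$.*

*Proof.* Both $u_i$ and $t_i$ are supported in $K(e_i)$ and fix $\gamma_i$. So they fix every member of $S(i+2,\gamma^+_{i+2,i+4})$ except $\gamma_{i-1}$ and $\gamma_{i+1}$.

*The transpositions $u_i$.* The half twist about $e_i$ and its inverse take $e_{i-1}$ to the two arcs $e^\pm_{i-1,i+1}$, and $e_{i+1}$ to the two arcs $e^\pm_{i,i+2}$. The corresponding curves lie in $Z$ by Lemma 3. Hence $u_i(Z)=Z$.

*The twists $t_i$.* By (F2), it suffices to show that both smoothings of each $\gamma_m\cup\gamma_{m+1}$ lie in $Z$. After shifting indices, take $m=1$.

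Project stereographically from $p_2$. Then $\alpha_2$ is the line at infinity, and $\gamma_2,\theta_{24},\gamma_1$ are parallel lines through $p_3,p_4,p_1$, with $\theta_{24}$ between the other two. These four projective lines pass through one point and meet nowhere else. At that point $\gamma_1\cup\gamma_2$ has four quadrants. The curve $\alpha_2$ runs through one opposite pair, and $\theta_{24}$ runs through the other.

Thus each smoothing $x$ of $\gamma_1\cup\gamma_2$ is disjoint from some $z\in\{\alpha_2,\theta_{24}\}$. It is also disjoint from $\eta,\alpha_4,\dots,\alpha_g$, because $\gamma_1\cup\gamma_2$ is. For either choice of $z$, the set $\{z,\eta,\alpha_4,\dots,\alpha_g\}\subset Z$ is connected and has rank $g-1$. By Lemma 1, $x\in Z$. Hence $t_i(Z)=Z$ for every $i$ modulo $g$.

*The twist $t_\beta$.* The Jordan curve defining $\beta$ touches the circles of $\gamma_4$ and $\gamma_g$ only at $p_4$ and $p_1$, respectively. So $\beta$ meets each of these two curves once. By (D), it is disjoint from all other members of $S(5,\gamma^+_{14})$. For $m=4,g$, fact (F2) gives
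$$\{t_\beta^{\pm1}(\gamma_m)\}=\{t_m^{\pm1}(\beta)\}\subset Z,$$
since $\beta\in Z$ and $t_m(Z)=Z$. Hence $t_\beta(Z)=Z$. ∎

By the classification of surfaces, every non-separating curve lies in the $\mathrm{Mod}(N)$-orbit of $\alpha_1$ or $\gamma_1$ (if its complement is non-orientable) or of $\eta$ (if its complement is orientable). So $Z$ contains all non-separating curves.

Now let $x$ be separating. Neither side of $x$ is a disc or a Möbius band. So each side contains a chain of at least two non-separating curves, consecutive ones meeting once, that forms a basis of its first homology. On an orientable side take the usual chain. On a disc with $h$ crosscaps take a copy of $\alpha_1,\gamma_1,\dots,\gamma_{h-1}$. The two chains together have rank $g$, so $x\in Z$ by Lemma 1.

Thus $Z=\mathcal C(N)$, which proves (a). ∎

## 5. Proof of parts (b) and (c)

Let $q_j$ be the midpoint of $e_j$. Irmak's set $\mathfrak X$ consists of the following curves, in the notation of [HH]. The two $2g$-gons used in [I, HH] are our two hemispheres.

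- The curves $\alpha_i$.
- The lifts $\alpha_{i,j}$ of $c(p_i,q_j)$, for $j\ne i-1,i$.
- The lifts $\varepsilon_{i,j}$ of $c(q_i,q_j)$, for $j\ne i,i\pm1$. The curve $\varepsilon_{i,j}$ surrounds $p_{i+1},\dots,p_j$.
- The curves $\nu^\pm_{i,i+2}=\partial K(e^\pm_{i,i+2})$.

We show that $\mathfrak X^\omega$ contains $S(1,\gamma^+_{13})$.

**Lemma 5.** *Let $e=e_1$ or $e=e^+_{13}$. If some $z\in\mathfrak X^\omega$ is adjacent to $\gamma(e)$ and crosses $\alpha_1$, then $\gamma(e)\in\mathfrak X^\omega$.*

*Proof.* The curve $\partial K(e)$ is $\varepsilon_{g,2}$ or $\nu^+_{1,3}$. The disjoint curves
$$B=\{\partial K(e)\}\cup\{\alpha_m:p_m\notin e\}\cup\{\varepsilon_{g,m}:3\le m\le g-2\}\subset\mathfrak X$$
cut $N$ into $K(e)$ and pairs of pants. By (F1) and (F3), the curves adjacent to all of $B$ are $\gamma(e)$ and the curves $t_{\gamma(e)}^n(\alpha_1)$, $n\in\mathbb Z$. The latter all cross $z$, because $t_{\gamma(e)}$ fixes $z$. So $\gamma(e)=\langle B\cup\{z\}\rangle$. ∎

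The next curve is the curve $\mu^2_1$ of [HH], where it serves the same purpose.

**Lemma 6.** *Some $\mu\in\mathfrak X^1$ is adjacent to $\gamma_1$ and crosses $\alpha_1$.*

*Proof.* Let $P=\alpha_{1,3}$ and $Q=\alpha_{2,g-1}$. Their circles cross at two unmarked points and cut $S^2$ into four open lunes. In cyclic order, the sets of marked points in these lunes are
$$\{p_g\},\qquad\emptyset,\qquad\{p_3\},\qquad\{p_4,\dots,p_{g-1}\}.$$
In $N$, the first two lunes are joined along the arc $\alpha_1\setminus P$, and the second and third along the arc $\alpha_2\setminus Q$. So $N\setminus(P\cup Q)$ has two components. One, $R$, is an open disc with the crosscaps $\alpha_g,\alpha_3$. The other, $L$, is an open disc with the crosscaps $\alpha_4,\dots,\alpha_{g-1}$. In particular, $P$ and $Q$ bound no bigon.

Let $\mu$ be the boundary component in $R$ of a thin regular neighbourhood of $P\cup Q$. It separates $N$ into pieces of genus $2$ and $g-2$.

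The empty lune has $e_1$ as a chord, so its boundary lifts to a representative of $\gamma_1$ inside $P\cup Q$. Hence $\mu$ is adjacent to $\gamma_1$.

The curve $\alpha_1$ meets $\mu$ twice. It cuts the genus 2 side into two Möbius bands. It does not disconnect the other side, where $P$ crosses it once, and that side contains $\alpha_4$. So no component of $N\setminus(\mu\cup\alpha_1)$ is a disc, and $\mu$ crosses $\alpha_1$ by (F1).

It remains to show that $\mu=\langle B\rangle$, where
$$B=\{P,\ Q,\ \alpha_3,\dots,\alpha_g\}\cup\{\varepsilon_{3,m}:5\le m\le g-1\}\subset\mathfrak X .$$
Draw the $\varepsilon_{3,m}$ as nested circles in $L$. Then $P$ and $Q$ are the only members of $B$ that meet, and $\mu$ misses every member. Also $\mu\notin B$, since it separates and crosses $\alpha_1$.

The complement of the union of $B$ consists of pairs of pants and one annulus. Each of their boundary-parallel curves is $\mu$, is some $\varepsilon_{3,m}\in B$, or bounds a Möbius band. By (F1), $\mu=\langle B\rangle$. ∎

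*Proof of (b).* Lemmas 5 and 6 give $\gamma_1\in\mathfrak X^\omega$. Since $\mathfrak X$ is invariant under the rotation that shifts the indices, all $\gamma_i$ lie in $\mathfrak X^\omega$. By Lemma 3(i), so does $\theta_{13}$.

The curve $\theta_{13}$ crosses $\alpha_1$, and it is adjacent to $\gamma^+_{13}$ by (D) and Lemma 2. So Lemma 5 gives $\gamma^+_{13}\in\mathfrak X^\omega$. Therefore $\mathfrak X^\omega\supset S(1,\gamma^+_{13})^\omega=\mathcal C(N)$. ∎

For (c) we use the rigidity of $\mathfrak X$, regarded as an induced subgraph. A map is *locally injective* if it is injective on the star of each vertex.

**Rigidity** (Irmak [I, Lemma 3.6]). *For $g\ge5$, every locally injective simplicial map $\mathfrak X\to\mathcal C(N)$ is induced by a homeomorphism of $N$.*

*Proof of (c).* We argue as in [H2]. Let $\varphi$ be a graph morphism whose restriction to $\mathfrak X$ is locally injective. Choose a homeomorphism $h$ that agrees with $\varphi$ on $\mathfrak X$, and put $\psi=h^{-1}\varphi$.

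If $\psi$ fixes every member of $B$ and $x=\langle B\rangle$, then $\psi(x)$ is adjacent to all of $B$, so $\psi(x)=x$. Thus the fixed set of $\psi$ is closed. It contains $\mathfrak X$, so by (b) it is all of $\mathcal C(N)$. Hence $\varphi$ is induced by $h$. ∎

## References

[AL] J. Aramayona and C. J. Leininger, *Exhausting curve complexes by finite rigid sets*, Pacific J. Math. 282 (2016), 257–283.

[E] D. B. A. Epstein, *Curves on 2-manifolds and isotopies*, Acta Math. 115 (1966), 83–107.

[HS] J. Hass and P. Scott, *Intersections of curves on surfaces*, Israel J. Math. 51 (1985), 90–120.

[H1] J. Hernández Hernández, *Exhaustion of the curve graph via rigid expansions*, Glasg. Math. J. 61 (2019), 195–230.

[H2] J. Hernández Hernández, *Edge-preserving maps of curve graphs*, Topology Appl. 246 (2018), 83–105.

[HH] J. Hernández Hernández and C. E. Hidber, *Exhaustion of $\mathcal C(N)$ via rigid expansions*, arXiv:2603.14736 (2026).

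[IK] S. Ilbira and M. Korkmaz, *Finite rigid sets in curve complexes of non-orientable surfaces*, Geom. Dedicata 206 (2020), 83–103.

[I] E. Irmak, *Exhausting curve complexes by finite rigid sets on nonorientable surfaces*, J. Topol. Anal. 16 (2024), 261–289; arXiv:1906.09913.

[PS] L. Paris and B. Szepietowski, *A presentation for the mapping class group of a nonorientable surface*, Bull. Soc. Math. France 143 (2015), 503–566; arXiv:1308.5856.

[Sch] M. Scharlemann, *The complex of curves on non-orientable surfaces*, J. London Math. Soc. (2) 25 (1982), 171–184.

[Sz] B. Szepietowski, *The mapping class group of a nonorientable surface is generated by three elements and by four involutions*, Geom. Dedicata 117 (2006), 1–9.
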